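\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsfonts}

\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\AGaL}{A\Gamma L}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathfrak X}
\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ov}{\overline}
\newcommand{\proof}{\noindent{\bf Proof}.\ }
\newcommand{\bull}{\ \vrule height .9ex width .8ex depth -.1ex\medskip}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-2mm}{-2mm}{\bf\normalsize}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{Ternary coherent configurations invariant under\\ the affine group of a finite field}
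\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the ternary coherent configurations on a finite field $F$ that admit the group $\AGL_1(F)$.
If $F$ is a prime field, we prove that such a configuration consists of the 3-orbits of either $\sym(F)$
or $\AGL_1(F)$. This confirms a conjecture of Chen, Ren and Ponomarenko. For every field of odd order we list
all these configurations in terms of towers of subfields, and determine the schurian ones.
The proofs are based on an S-ring over $F^\times$ attached to the configuration.
\end{abstract}

\section{Introduction}
Let $F$ be a finite field and $\Pi$ a partition of $F$ in which $\{0\}$ and $\{1\}$ are classes. Colour a triple
$(a,b,c)$ of distinct elements of $F$ by the class of $\Pi$ containing $(c-a)/(b-a)$, and colour any other triple
by its pattern of equal entries. Denote the resulting partition of $F^3$ by $\X_3(\Pi)$. We call a ternary
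coherent configuration on $F$ (see Subsection~\ref{s:cc}) {\it affine} if its automorphism group contains
$\AGL_1(F)$. Each affine configuration equals $\X_3(\Pi)$ for a unique $\Pi$, and our problem is to find the
partitions that occur. Two kinds are evident. The {\it trivial} partition, with the nonempty sets among
$\{0\}$, $\{1\}$, $F\setminus\{0,1\}$ as classes, gives the 3-orbits of $\sym(F)$. A {\it Galois} partition,
formed by the orbits of a group $\Sigma\le\aut(F)$, gives the 3-orbits of $\AGL_1(F)\rtimes\Sigma$.

Ternary coherent configurations are the stable colourings of the 3-dimensional Weisfeiler--Leman
algorithm~\cite{B}. Those whose projection to pairs is trivial are the association schemes on triples of Mesner
and Bhattacharya~\cite{MB}. A configuration is called {\it schurian} if its classes are the orbits of a
permutation group. In the binary case, the configurations admitting the translations of a prime field are
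the cyclotomic schemes, and all of them are schurian. The automorphisms of cyclotomic schemes over finite fields
were found by McConnel~\cite{M}. We shall need the earlier special case due to Carlitz~\cite{C}.

\begin{theorem}\label{t:carlitz}
Let $F$ be a finite field of odd order and $\eta$ its quadratic character. If $f\in\sym(F)$ fixes $0$ and $1$, and
$\eta(f(x)-f(y))=\eta(x-y)$ for all $x,y\in F$, then $f\in\aut(F)$.\bull
\end{theorem}

The ternary case was recently taken up by Chen, Ren and Ponomarenko~\cite{CRP}. They proved that an affine
configuration over $\F_p$ is schurian if $p\equiv\pm3\pmod 8$, and noted that their argument also covers the primes
$p$ for which $p-1$ has at most one odd prime divisor. They conjectured that no condition on $p$ is needed
(see the paragraph after \cite[Theorem~1.2]{CRP}). Our first result proves this.

\begin{theorem}\label{t:prime}
For every prime $p$, an affine ternary coherent configuration on $\F_p$ consists of the 3-orbits of $\sym(\F_p)$
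or of the 3-orbits of $\AGL_1(\F_p)$.
\end{theorem}

For schurian configurations this is the theorem of Neumann~\cite{N} that a subgroup of $\sym(\F_p)$ properly
containing $\AGL_1(\F_p)$ is 3-transitive. By \cite[Theorem~1.2]{CRP}, a ternary coherent configuration of prime
order $p$ with a 2-transitive automorphism group is schurian unless this group is $\AGL_1(\F_p)$. So we obtain
the following statement. (Through~\cite{CRP} it depends on the classification of finite simple groups; our
other results do not.)

\begin{corollary}
Every ternary coherent configuration of prime order with a 2-transitive automorphism group is schurian.\bull
\end{corollary}

Transitivity alone is not enough here. A Steiner triple system defines an association scheme on triples with the
same automorphism group~\cite{MB}, and for the cyclic system on 13 points this group has order~39.

Over a field that is not prime there are further affine configurations, which come from subfields.

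\begin{definition}
Let $F_0<F_1<\cdots<F_s=F$ be fields, $s\ge0$. The classes of a trivial or Galois partition of $F_0$, together with
the sets $F_i\setminus F_{i-1}$, $1\le i\le s$, form a partition of $F$. We call it a tower partition.
\end{definition}

The main result of the paper says that in odd characteristic nothing else occurs.

\begin{theorem}\label{t:main}
Let $F$ be a finite field of odd order. Then the affine ternary coherent configurations on $F$ are exactly the
partitions $\X_3(\Pi)$, where $\Pi$ is a tower partition of $F$.
\end{theorem}

This allows us to solve the schurity problem for these configurations. In particular, we see exactly how far
the conjecture of~\cite{CRP} extends beyond prime fields.

\begin{theorem}\label{t:schur}
Let $\Pi$ be a tower partition of a field $F$ of odd order $q$. Then $\X_3(\Pi)$ is schurian iff one of the following
holds:
\begin{enumerate}
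\item[{\rm(1)}] $\Pi$ is a trivial or Galois partition,
\item[{\rm(2)}] $\Pi$ consists of a Galois partition of a proper subfield $E$ and the class $F\setminus E$.
\end{enumerate}
All affine configurations on $F$ are schurian iff $q$ is a prime, or $q=3^r$ with $r$ prime.
\end{theorem}

The same argument works on the projective line $F\cup\{\infty\}$. Define a partition $\X_4(\Pi)$ of the set of
quadruples in the same way as $\X_3(\Pi)$, but with the cross-ratio in place of the ratio. Thus a quadruple $(a,b,c,d)$
of distinct points is coloured by the class of $\Pi$ containing the image of $d$ under the element of $\PGL_2(F)$ that takes
$(a,b,c)$ to $(\infty,0,1)$.

\begin{theorem}\label{t:pgl}
Let $F$ be a finite field of odd order. Then the 4-ary coherent configurations on $F\cup\{\infty\}$ admitting
$\PGL_2(F)$ are exactly the partitions $\X_4(\Pi)$, where $\Pi$ is a tower partition of $F$.
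\end{theorem}

Our method is that of Evdokimov and Ponomarenko~\cite{EP08}, which for fields goes back to~\cite{EP03}. To study a
cyclotomic scheme they fix the point $0$ and pass to an S-ring over the group of units, the {\it multiplication
S-ring}. It contains additive shifts of cosets of the group defining the scheme. These shifts, the Schur theorem on multipliers
and the involution $x\mapsto1-x$ make the S-ring rigid. An affine configuration also has a multiplication S-ring,
and its partition has the following properties.

\begin{definition}
A partition $\Pi$ of a finite field $F$ is called admissible if $\{0\}\in\Pi$, the other classes are the basic sets of
an S-ring over $F^\times$, and $1-X\in\Pi$ for all $X\in\Pi$.
\end{definition}

In contrast to~\cite{EP08}, no subgroup of $F^\times$ is given in advance. We take a subgroup $U$ from a
hypothetical decomposition of the S-ring and test the decomposition on the shifted set $1-U$. The power sums of
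this set are expressed by binomial coefficients, and their vanishing modulo $p$ produces a subfield. This leads to the
following statement, from which Theorems~\ref{t:main} and~\ref{t:pgl} are deduced.

\begin{theorem}\label{t:adm}
Let $\Pi$ be an admissible partition of a finite field $F$. Then one of the following holds:
\begin{enumerate}
\item[{\rm(1)}] $\Pi$ is trivial,
\item[{\rm(2)}] $\Pi$ consists of $\{0\}$ and the orbits of a group $M\le\aut(F^\times)$,
\item[{\rm(3)}] $F\setminus E\in\Pi$ for some proper subfield $E$ of $F$.
\end{enumerate}
If $|F|$ is odd, then in case {\rm(2)} the partition $\Pi$ is Galois.
\end{theorem}

For $|F|$ even we have not determined the groups $M$ that occur in case~(2). This is the only obstacle to a
classification in characteristic~2.

For prime fields, the passage to an admissible partition and the use of the structure theory of S-rings over cyclic
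groups are already in~\cite{CRP}, where the first power sum of a class is also used. Our proof of
Theorem~\ref{t:prime} needs no structure theory. It looks at an invariant polynomial of least degree, a device
familiar from Wielandt's method of invariant functions~\cite{W69}; for a related use of power sums
see~\cite{Mu}.
\vspace{2mm}

The multiplication S-ring is introduced in Section~\ref{s:mult}, and Theorem~\ref{t:prime} is proved in
Section~\ref{s:prime}. Sections~\ref{s:wr} and~\ref{s:ten} treat the possible decompositions of this S-ring and
end with the proof of Theorem~\ref{t:adm}. Theorems~\ref{t:main}--\ref{t:pgl} are proved in Section~\ref{s:tow}.
The definitions and known facts on coherent configurations and S-rings are collected in Section~\ref{s:app}.
\vspace{2mm}

{\bf Notations.}
Throughout, $F$ is a field of order $q$ and characteristic $p$, and $G=F^\times$.

For $X\subset F$ and an integer $j\ge1$ we set $X^{(j)}=\{x^j:\ x\in X\}$ and $\phi_j(X)=\sum_{x\in X}x^j$. The
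characteristic function of $X$, with values in $F$, is denoted by $1_X$.

A union of classes of a partition $\Pi$ is called a $\Pi$-set.

\section{Multiplication S-ring of an affine configuration}\label{s:mult}

\subsection{Admissible partitions.}\label{s:adm}
We treat the arities $m=3$ and $m=4$ together. For $m=3$ set $\Omega(F)=F$, $\Gamma(F)=\AGL_1(F)$ and
$\langle a,b,c\rangle=(a,b,c)$. For $m=4$ set $\Omega(F)=F\cup\{\infty\}$, $\Gamma(F)=\PGL_2(F)$ and
$\langle a,b,c\rangle=(\infty,a,b,c)$. In both cases $\Gamma(F)$ contains $\AGL_1(F)$ and is sharply
$(m-1)$-transitive on $\Omega(F)$. For $m=3$ and a prime field, the following lemma is \cite[Lemma~5.2]{CRP}.

\begin{lemma}\label{l:adm}
An $m$-ary coherent configuration $\X$ on $\Omega(F)$ admitting $\Gamma(F)$ equals $\X_m(\Pi)$ for a unique
partition $\Pi$, and this partition is admissible.
\end{lemma}
\proof The tuples with a given pattern containing a repetition form one orbit of $\Gamma(F)$, and so by (C1) they
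form a class of $\X$. A tuple with distinct entries lies in the orbit of exactly one tuple $\langle0,1,t\rangle$. Put
$t,t'\in F$ in the same class of $\Pi$ if $\langle0,1,t\rangle$ and $\langle0,1,t'\rangle$ are in the same class of $\X$.
Then $\{0\},\{1\}\in\Pi$ and $\X=\X_m(\Pi)$. The uniqueness is clear.

The tuples $\langle1,0,t\rangle$ and $\langle0,t,1\rangle$ lie in the orbits of $\langle0,1,1-t\rangle$ and, for $t\ne0$, of
$\langle0,1,t^{-1}\rangle$, respectively. So by (C2) the involutions $t\mapsto1-t$ of $F$ and $t\mapsto t^{-1}$ of $G$
permute the classes of $\Pi$.

Finally, let $X,Y\subset G$ be classes of $\Pi$ and $t\in G$. For $w\in G$ the tuple $\langle0,w,t\rangle$ lies in the
orbit of $\langle0,1,t/w\rangle$. Hence the number of $w\in X$ with $t/w\in Y$ is the number of points $w$ for which
$\langle0,1,w\rangle$ and $\langle0,w,t\rangle$ belong to two prescribed classes of $\X$. By (C3) it depends only on the class
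of $t$. Thus the classes contained in $G$ are the basic sets of an S-ring.\bull

The S-ring over $G$ corresponding to an admissible partition $\Pi$ is denoted by $\A$ and called the
{\it multiplication S-ring} of $\Pi$. We shall repeatedly use that $1-U$ is a $\Pi$-set for every $\A$-subgroup $U$.

\subsection{Power sums.}
The order of a subgroup of $G$ is nonzero in $F$. The power sums of a shifted subgroup are easy to find.

\begin{lemma}\label{l:sums}
Let $U\le G$ be of order $k$, and let $0<j<k$. Then $\phi_j(U)=0$ and $\phi_j(1+U)=\phi_j(1-U)=k$. Moreover,
$$
\phi_{j+k}(1-U)=\phi_j(1-U)\quad\Longleftrightarrow\quad\binom{j+k}{k}\equiv0\pmod p.
$$
\end{lemma}
\proof The sum $\sum_{u\in U}u^i$ equals $k$ if $k$ divides $i$, and equals $0$ otherwise. So the binomial formula gives
$\phi_j(1\pm U)=k$ and $\phi_{j+k}(1-U)=k+(-1)^kk\binom{j+k}{k}$.\bull

To evaluate the binomial coefficients we use Lucas' theorem: if $e$ is a power of $p$ and $0\le a,b<e$, then
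\begin{equation}\label{e:lucas}
\binom{a+ea'}{b+eb'}\equiv\binom ab\binom{a'}{b'}\pmod p .
\end{equation}
We also use the inversion formula. If $H\le G$ is of order $h$ and $f:H\to F$, then
\begin{equation}\label{e:inv}
h\,f(y)=\sum_{j=1}^{h}y^{-j}\sum_{x\in H}f(x)x^j,\qquad y\in H.
\end{equation}

\section{Proof of Theorem~\ref{t:prime}}\label{s:prime}

We may assume that $p\ge3$. By Lemma~\ref{l:adm} it suffices to show that an admissible partition $\Pi$ of $F=\F_p$ is
trivial or consists of singletons. Denote by $A$ the space of polynomials over $F$ of degree at most $p-1$ that are
constant on each class of $\Pi$. Then $\dim A=|\Pi|$, and $A$ is invariant under the substitution $x\mapsto1-x$.

\begin{lemma}\label{l:basis}
There is a partition $\mathcal Y$ of $\{1,\ldots,p-2\}$ such that $1$, $x^{p-1}$ and the polynomials
$P_Y=\sum_{j\in Y}x^j$, $Y\in\mathcal Y$, form a basis of $A$.
\end{lemma}
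\proof Let $B=\{f\in A:\ f(0)=0\}$. This space is spanned by the characteristic functions of the basic sets of $\A$. So it
is closed under the convolution $(f*g)(t)=\sum_{w\in G}f(w)g(t/w)$. For $1\le i,j\le p-1$ we have $x^i*x^j=0$ if $i\ne j$,
and $x^i*x^i=-x^i$. Hence $B$ is closed under the coefficientwise multiplication of polynomials. It also contains
the polynomial $x+x^2+\cdots+x^{p-1}=-1_{\{1\}}$. Thus the coefficient vectors of the elements of $B$ form a subalgebra
with identity of the algebra $F^{p-1}$. Such a subalgebra is spanned by the characteristic vectors of the classes of a
partition of $\{1,\ldots,p-1\}$. Since $x^{p-1}=1_G$ belongs to $B$, one of these classes is $\{p-1\}$. It remains to note
that $A=F\cdot1\oplus B$.\bull

The polynomials of this basis have pairwise different degrees. So the least degree $e$ of a nonconstant element of $A$
is attained at some $P=P_Y$, and $e\le p-2$. If $e=1$, then $P=x$ and all classes of $\Pi$ are singletons.

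Let $e\ge2$. Write $P=x^e+\varepsilon x^{e-1}+\cdots$, where $\varepsilon\in\{0,1\}$. The polynomial
$$
P(x)-(-1)^eP(1-x)=(e+2\varepsilon)x^{e-1}+\cdots
$$
belongs to $A$ and has degree less than $e$. It is therefore constant, and $e+2\varepsilon\equiv0\pmod p$. Since
$2\le e\le p-2$, this forces $e=p-2$. By the minimality of $e$, every class of $\mathcal Y$ then contains $p-2$. So
$|\mathcal Y|=1$ and $|\Pi|=3$, i.e. $\Pi$ is trivial.\bull

\section{Multiplication S-ring: wreath case}\label{s:wr}

In this section $F$ is an arbitrary finite field and $\Pi$ is an admissible partition of it.

\begin{theorem}\label{t:wr}
If $\A$ is a proper generalized wreath product, then $F\setminus E\in\Pi$ for some proper subfield $E$ of $F$.
\end{theorem}

By the hypothesis, there is a proper $\A$-subgroup $U$ such that all basic sets outside $U$ are unions of cosets of one
nontrivial subgroup. This property is preserved when $U$ is enlarged. So we choose $U$ to be a maximal proper
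$\A$-subgroup, and set
\begin{equation}\label{e:L}
L=\bigcap_X\rad(X),
\end{equation}
where $X$ runs over the basic sets outside $U$. Then $L$ is a nontrivial $\A$-subgroup. Multiplication by $L$ preserves
$G\setminus U$, and hence $L\le U$. The proof of Theorem~\ref{t:wr} is preceded by three lemmas.

\begin{lemma}\label{l:sub}
The set $E=U\cup\{0\}$ is a subfield of $F$.
\end{lemma}
\proof Let $k=|U|$ and $W=1-U$. Since $W$ is a $\Pi$-set, $W\setminus E$ is a union of $L$-cosets. Suppose that $|L|$ does
not divide $j$. Then it does not divide $j+k$ either, and so $\phi_j(W\setminus E)=\phi_{j+k}(W\setminus E)=0$. Besides,
$x^j=x^{j+k}$ for all $x\in E$. Thus $\phi_j(W)=\phi_{j+k}(W)$, and by Lemma~\ref{l:sums}
\begin{equation}\label{e:van}
\binom{j+k}{k}\equiv0\pmod p\quad\text{whenever}\quad 0<j<k\ \text{ and }\ |L|\nmid j .
\end{equation}
Write $k+1=ce$, where $e$ is a power of $p$ (possibly $1$) and $p\nmid c$. Suppose that $c>1$. Since $k\ge2$, we have $e<k$.
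The number $|L|>1$ is coprime to $p$, so (\ref{e:van}) applies to $j=e$. However, by (\ref{e:lucas})
$$
\binom{k+e}{k}=\binom{(e-1)+ec}{(e-1)+e(c-1)}\equiv c\not\equiv0\pmod p .
$$
Thus $c=1$. So $E$ is the set of roots of $x^e-x$, which is a subfield.\bull

\begin{lemma}\label{l:tr}
Every class $X\in\Pi$ outside $E$ is invariant under the translations by elements of the subfield $\F_p(L)$.
\end{lemma}
\proof The set $1-X$ is also a class outside $E$. Hence for $\lambda\in L$ the set $X$ is invariant under both maps
$x\mapsto\lambda x$ and $x\mapsto1-\lambda(1-x)$. It follows that the additive group $T=\{t\in F:\ X+t=X\}$ contains
$1-\lambda$ and is invariant under multiplication by $L$. So $T$ is a vector space over $\F_p(L)$. Taking $\lambda\ne1$ we see
that it contains a nonzero element of this field, and hence the whole field.\bull

\begin{lemma}\label{l:max}
Every proper $\A$-subgroup of $G$ is contained in $U$.
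\end{lemma}
\proof Suppose that a proper $\A$-subgroup $V$ is not contained in $U$. Then $UV=G$ by the maximality of $U$. Since
$q\ge|E|^2$, the order $k$ of $V$ satisfies $k\ge(q-1)/(|E|-1)>|E|$. Set $V_0=V\cap E$. The $\Pi$-set $V\setminus E$ is
invariant under the translation by $1$ (Lemma~\ref{l:tr}). So by Lemma~\ref{l:sums}
$$
\phi_j(1+V_0)-\phi_j(V_0)=\phi_j(1+V)-\phi_j(V)=k,\qquad 1\le j\le|E|-1 .
$$
By (\ref{e:inv}) with $H=E^\times$, the function $1_{1+V_0}-1_{V_0}-k\,1_{\{1\}}$ vanishes on $E^\times$. Thus the sets
$1+V_0$ and $V_0$ coincide outside $\{0,1\}$, and consequently $1+V\subset V\cup\{0\}$. Since $v+v'=v(1+v'/v)$, the set
$V\cup\{0\}$ is closed under addition. So it is a proper subfield. But then $|U|$ and $|V|$ are both at most
$\sqrt q-1$, contrary to $UV=G$.\bull

\noindent{\bf Proof of Theorem~\ref{t:wr}.}
Let $\ov\A$ be the quotient S-ring over $\ov G=G/L$, and let $\ov U=U/L$. By Lemma~\ref{l:max}, every proper
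$\ov\A$-subgroup is contained in $\ov U$. By (\ref{e:L}), the basic sets of $\A$ outside $U$ are the full preimages of the
basic sets of $\ov\A$ outside $\ov U$. We apply Theorem~\ref{t:lm} to $\ov\A$.

If $\ov\A$ were a proper generalized wreath product, then all its basic sets outside $\ov U$ would be unions of cosets of
one nontrivial subgroup of $\ov G$. This contradicts~(\ref{e:L}).

Suppose that $\ov\A$ has a tensor factor of rank~2. The group $\ov G$ is not a product of two proper $\ov\A$-subgroups, so
$\ov\A$ itself has rank~2. Then $\ov U=1$ and $G\setminus U=F\setminus E$ is a basic set of $\A$, as required.

Finally, suppose that $\ov\A$ is cyclotomic. Then every subgroup of the cyclic group $\ov G$ is an $\ov\A$-subgroup. So
$\ov U$ is the only maximal subgroup of $\ov G$. Therefore $\ell=[G:U]$ is a prime and $\ov G$ is an $\ell$-group. Since
$\ell>|E|>|\ov U|$, we have $\ov U=1$, i.e. $L=U$.

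Set $e=|E|$, and let $X$ be a class outside $E$. By Lemma~\ref{l:tr} it is a union of additive cosets of $E$. Since
$\sum_{a\in E}(x+a)^{e-1}=-1$ for every $x\in F$, we obtain
\begin{equation}\label{e:size}
\phi_{e-1}(X)=-|X|/e ,
\end{equation}
where the integer on the right is read in $F$. Now let $j\ge1$ be coprime to $q-1$. By the Schur theorem on
multipliers, $X^{(j)}$ is a class outside $E$ of the same size as $X$. Applying (\ref{e:size}) to it we get
\begin{equation}\label{e:const}
\phi_{j(e-1)}(X)=\phi_{e-1}(X).
\end{equation}
The map $x\mapsto x^{e-1}$ has kernel $U$ and takes $G$ onto its subgroup $H$ of order $\ell$. The set $X$ is the full
preimage of $Y=X^{(e-1)}$, so $\phi_{j(e-1)}(X)=(e-1)\phi_j(Y)$. Every nonzero residue modulo $\ell$ contains an
integer coprime to $q-1$. Hence by (\ref{e:const}) the sums $\phi_1(Y),\ldots,\phi_{\ell-1}(Y)$ have a common value~$c$.
Formula (\ref{e:inv}) now gives
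$$
\ell\cdot1_Y(y)=|Y|-c,\qquad y\in H\setminus\{1\}.
$$
As $Y$ is a nonempty subset of $H\setminus\{1\}$, it follows that $Y=H\setminus\{1\}$. Thus $X=F\setminus E$.\bull

\section{Multiplication S-ring: tensor and cyclotomic cases}\label{s:ten}

\subsection{Tensor factors of rank 2.}
We keep the assumptions that $F$ is an arbitrary finite field and $\Pi$ is admissible.

\begin{theorem}\label{t:ten}
Suppose that $G=H\times U$ and $\A=\A_H\otimes\A_U$, where $\A_H$ has rank~2 and $|H|\ge4$. Then $U=1$.
\end{theorem}
\proof Set $h=|H|$, $k=|U|$ and $X=H\setminus\{1\}$. Each basic set of $\A$ is of the form $Z$ or $ZX$, where $Z\subset U$ is
a basic set. First we prove the following lemma.

\begin{lemma}
The set $H\cup\{0\}$ is a subfield of $F$.
\end{lemma}
\proof The set $1-X$ is a basic set of size $h-1$. So either $1-X\subset U$, or $1-X=cX$ for some $c\in U$. In the first
case $-x=(1-x)/(1-x^{-1})\in U$ for all $x\in X$. This is impossible, because the coset $-U$ contains only one element
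of $H$.

Thus $1-X=cX$. Then $H-H$ is contained in $D=cH\cup\{0\}$. Moreover, each $d\in cH$ is the difference of $h-1$ pairs of
elements of $H$: indeed, $d=y-yx$ for any $x\in X$ and $y=d/(1-x)\in H$. Hence for $d,d'\in D$ each of the sets $H+d$ and
$H+d'$ contains at least $h-1$ elements of $H$. These sets therefore meet, and $d-d'\in H-H\subset D$. So $D$ is an
additive group, and hence so is $c^{-1}D=H\cup\{0\}$.\bull

By the lemma, $e=h+1\ge5$ is the order of a subfield. Suppose that $U\ne1$. Then $k=(q-1)/(e-1)=1+ek'$ for some $k'\ge1$.
The nonzero elements of the $\Pi$-set $W=1-U$ form a disjoint union $Z_1\cup Z_2X$ with $Z_1,Z_2\subset U$. If $h\nmid j$,
then $\phi_j(X)=-1$, and so
$$
\phi_j(W)=\phi_j(Z_1)-\phi_j(Z_2).
$$
The right-hand side depends only on $j$ modulo $k$. Hence $\phi_j(W)=\phi_{j+k}(W)$ whenever $h$ divides neither $j$ nor
$j+k$. This condition fails for at most one $j\in\{1,\ldots,e-2\}$. For all other $j$ in this set,
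Lemma~\ref{l:sums} and formula (\ref{e:lucas}) give
$$
0\equiv\binom{j+k}{k}=\binom{(j+1)+ek'}{1+ek'}\equiv j+1\pmod p .
$$
However, the number of $j\in\{1,\ldots,e-2\}$ with $p\nmid j+1$ is $e-e/p-1\ge e/2-1>1$. This contradiction shows that
$U=1$.\bull

\subsection{Cyclotomic S-rings.}
The following lemma is the only step in the proof of Theorem~\ref{t:adm} that depends on the characteristic.

\begin{lemma}\label{l:cyc}
Let $q$ be odd, and let the basic sets of $\A$ be the orbits of a group $M\le\aut(G)$. Then $\Pi$ is a Galois partition.
\end{lemma}
\proof Extend $f\in M$ to $F$ by $f(0)=0$. Then $f$ leaves every $\Pi$-set invariant. The group $Q$ of nonzero squares is an
$\A$-subgroup, so $Q$ and $1-Q$ are $\Pi$-sets. Hence $\eta(f(x))=\eta(x)$ and $\eta(1-f(x))=\eta(1-x)$ for all $x\in F$,
where $\eta$ is the quadratic character. For $x\ne0$ this gives
$$
\eta(f(x)-f(y))=\eta(f(x))\,\eta(1-f(y/x))=\eta(x)\,\eta(1-y/x)=\eta(x-y).
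$$
For $x=0$ the first and last terms are also equal, since $\eta(f(y))=\eta(y)$. Thus $f\in\aut(F)$ by
Theorem~\ref{t:carlitz}.\bull

\subsection{Proof of Theorem~\ref{t:adm}.}
Apply Theorem~\ref{t:lm} to $\A$. If $\A$ is a proper generalized wreath product, then (3) holds by Theorem~\ref{t:wr}. If
$\A$ has a tensor factor of rank~2 over a group of composite order, then (1) holds by Theorem~\ref{t:ten}. Otherwise $\A$
is cyclotomic and (2) holds. The last statement is Lemma~\ref{l:cyc}.\bull

\section{Tower partitions and proofs of Theorems~\ref{t:main}--\ref{t:pgl}}\label{s:tow}

\subsection{Extension statement.}
We return to the notation of Subsection~\ref{s:adm}, with $m\in\{3,4\}$. The next lemma is a variant of the
construction of association schemes on triples from Steiner systems in~\cite{MB}.

\begin{lemma}\label{l:ext}
Let $E$ be a proper subfield of $F$, and let $\Pi_E$ be a partition of $E$ such that $\X_m(\Pi_E)$ is a coherent
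configuration. Then so is $\X_m(\Pi)$, where $\Pi=\Pi_E\cup\{F\setminus E\}$.
\end{lemma}
\proof Call the images of $\Omega(E)$ under $\Gamma(F)$ {\it blocks}. By sharp transitivity, an element of $\Gamma(F)$ that
takes $m-1$ distinct points of $\Omega(E)$ into $\Omega(E)$ belongs to $\Gamma(E)$. So any $m-1$ distinct points lie in
exactly one block, and $\X_m(\Pi)$ induces a copy of $\X_m(\Pi_E)$ on each block. The tuples contained in no block form the
class corresponding to $F\setminus E$; we call them {\it generic}.

Condition (C1) is clear. Condition (C2) holds for permutations of the coordinates, because they preserve the generic
class and permute the classes of $\X_m(\Pi_E)$. It holds for the other maps because $\Gamma(F)$ is $(m-1)$-transitive.

Let us verify (C3) for the class of a tuple $x$. If $x$ has a repeated entry, this class is a single orbit of $\Gamma(F)$ and
there is nothing to prove. Let the entries of $x$ be distinct. Suppose first that they lie in a block $B$. The points
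$\alpha\in B$ contribute an intersection number of $\X_m(\Pi_E)$. For each of the $|F|-|E|$ remaining points, all tuples
$x_{i\leftarrow\alpha}$ are generic. So the count depends only on the class of $x$.

Now let $x$ be generic, and let $B_i$ be the block through the entries other than $x_i$. For $i\ne j$ the blocks $B_i$ and $B_j$
are distinct, so they meet only in the $m-2$ entries other than $x_i$ and $x_j$. There are three kinds of points $\alpha$.
If $\alpha=x_i$, then $x_{i\leftarrow\alpha}=x$, and the other tuples $x_{j\leftarrow\alpha}$ have repetitions with patterns
independent of~$x$. If $\alpha\in B_i$ is not an entry of $x$, then $x_{j\leftarrow\alpha}$ is generic for all $j\ne i$. The
number of such $\alpha$ with $x_{i\leftarrow\alpha}$ in a given class is independent of $x$, by the $(m-1)$-transitivity of
$\Gamma(F)$. For the remaining points all $m$ tuples are generic, and the number of these points is also independent
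of~$x$.\bull

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:pgl}.}
If $\Pi$ is trivial or Galois, then $\X_m(\Pi)$ consists of the $m$-orbits of $\sym(\Omega(F))$ or of
$\Gamma(F)\rtimes\Sigma$ with $\Sigma\le\aut(F)$, and hence is coherent. By Lemma~\ref{l:ext} and induction, $\X_m(\Pi)$ is
coherent for every tower partition $\Pi$. It obviously admits $\Gamma(F)$.

Conversely, by Lemma~\ref{l:adm} it suffices to show that an admissible partition $\Pi$ of a field of odd order is a
tower partition. By Theorem~\ref{t:adm}, either $\Pi$ is trivial or Galois, or $F\setminus E\in\Pi$ for a proper subfield $E$. In
the latter case $E^\times$ is an $\A$-subgroup, and the remaining classes form an admissible partition of $E$. We are
done by induction on $|F|$.\bull

\subsection{Proof of Theorem~\ref{t:schur}.}
Case (1) is clear. In case (2) let $\Sigma\le\aut(E)$ define the partition of $E$, and let $d=[F:E]$. Identify $F$ with $E^d$
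by means of a basis containing $1$, and let $\Sigma$ act on the coordinates. The group $\AGL_d(E)\rtimes\Sigma$ contains
$\AGL_1(F)$. Its stabilizer of the points $0$ and $1$ acts on $E$ as $\Sigma$ and is transitive on $F\setminus E$. So its
3-orbits are the classes of $\X_3(\Pi)$.

Conversely, let $\X_3(\Pi)$ consist of the 3-orbits of a group $\Delta$, and suppose that (1) does not hold. Then
$F\setminus E\in\Pi$ for a proper subfield $E$. The corresponding class of $\X_3(\Pi)$ is the set of noncollinear triples of
the affine space $F$ over $E$, whose dimension $d$ is at least~2. Since $|E|\ge3$, the fundamental theorem of affine geometry
gives $\Delta\le\AGaL_d(E)$. Hence the stabilizer $\Delta_{0,1}$ acts on $E$ by field automorphisms. Its orbits are the classes
of $\Pi$, and (2) follows.

It remains to prove the last statement. The fields listed there are exactly the fields of odd order with no proper
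subfield of more than three elements. Over such a field every tower partition satisfies (1) or (2), because the trivial
partition of $\F_3$ is Galois. Suppose now that $F$ has a proper subfield $E$ with $|E|>3$. Let $\Pi$ consist of the trivial
partition of $E$ and the class $F\setminus E$. Then $\Pi$ is not trivial and $\{-1\}\notin\Pi$. Since $\{-1\}$ is a class of every
Galois partition, neither (1) nor (2) holds.\bull

\section{Appendix}\label{s:app}

\subsection{Coherent configurations.}\label{s:cc}
We follow~\cite{B,CRP}. Let $\Omega$ be a finite set and $I=\{1,\ldots,m\}$. The {\it pattern} of a tuple $x\in\Omega^m$ is the
equivalence relation $\{(i,j):\ x_i=x_j\}$ on $I$. For $\alpha\in\Omega$ we denote by $x_{i\leftarrow\alpha}$ the tuple obtained
from $x$ by replacing $x_i$ with $\alpha$. A partition $\X$ of $\Omega^m$ is an {\it $m$-ary coherent configuration} if the
following conditions hold for every $X\in\X$:
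\begin{enumerate}
\item[(C1)] all tuples of $X$ have the same pattern,
\item[(C2)] $\{(x_{\sigma(1)},\ldots,x_{\sigma(m)}):\ x\in X\}\in\X$ for every map $\sigma:I\to I$,
\item[(C3)] for any $X_1,\ldots,X_m\in\X$, the number of $\alpha\in\Omega$ such that $x_{i\leftarrow\alpha}\in X_i$ for all $i$
does not depend on $x\in X$.
\end{enumerate}
The numbers in (C3) are the {\it intersection numbers}, and $|\Omega|$ is the {\it order} of~$\X$. An {\it automorphism} of
$\X$ is a permutation of $\Omega$ that leaves each class invariant. We say that $\X$ {\it admits} a group if this group
consists of automorphisms. The orbits on $\Omega^m$ of any subgroup of $\sym(\Omega)$, called its {\it $m$-orbits}, form a
coherent configuration.

\subsection{S-rings.}
In this subsection $G$ is an arbitrary finite abelian group. Consider a partition of $G$ that contains $\{1\}$ and is
permuted by inversion. If the sums of its classes span a subring $\A$ of $\ZZ[G]$, then $\A$ is an {\it S-ring} over $G$. The
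classes are the {\it basic sets} of $\A$, and their number is its {\it rank}. A subgroup that is a union of basic sets is an
{\it $\A$-subgroup}.

We use the following standard facts~\cite{W64,EP03}. Products and intersections of $\A$-subgroups are $\A$-subgroups. So is
$\rad(X)=\{g\in G:\ gX=X\}$ for any basic set $X$. If $L$ is an $\A$-subgroup, then the basic sets contained in $L$ define
an S-ring $\A_L$, and the images of all basic sets define the {\it quotient} S-ring over $G/L$. A subgroup of $G/L$ is a union
of basic sets of the quotient iff its preimage is an $\A$-subgroup. The next statement is the first part of the
{\it Schur theorem on multipliers}~\cite[Theorem~23.9]{W64}.

\begin{theorem}
If $X$ is a basic set of an S-ring over $G$ and $j$ is coprime to $|G|$, then $X^{(j)}$ is a basic set.\bull
\end{theorem}

An S-ring $\A$ is {\it cyclotomic} if its basic sets are the orbits of a subgroup of $\aut(G)$. We write
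$\A=\A_H\otimes\A_U$ if $G=H\times U$ for $\A$-subgroups $H$ and $U$, and the basic sets of $\A$ are the products of those of
$\A_H$ and $\A_U$. We call $\A$ a {\it proper generalized wreath product} if there are $\A$-subgroups $1<L\le U<G$ such that
every basic set outside $U$ is a union of $L$-cosets.

The theorem of Leung and Man~\cite{LM1,LM2} (see also~\cite{EP03}) states that an S-ring over a cyclic group has rank~2, or
is cyclotomic, or is a tensor product of S-rings over two proper subgroups, or is a proper generalized wreath product.
We need it in the following form.

\begin{theorem}\label{t:lm}
For an S-ring $\A$ over a finite cyclic group $G$, one of the following holds:
\begin{enumerate}
\item[{\rm(1)}] $\A$ is a proper generalized wreath product,
\item[{\rm(2)}] $\A=\A_H\otimes\A_U$, where $\A_H$ has rank~2 and $|H|$ is composite (possibly $U=1$),
\item[{\rm(3)}] $\A$ is cyclotomic.
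\end{enumerate}
\end{theorem}
\proof An S-ring of rank~2 satisfies (2) if $|G|$ is composite, and (3) if $|G|$ is prime. So by the Leung--Man theorem we
may assume that $\A$ is a tensor product of S-rings over two proper subgroups, and use induction on $|G|$. If a factor
satisfies (1) or (2), then so does $\A$. If both factors are cyclotomic, then $\A$ is cyclotomic.\bull

\end{document}
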